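\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[NLS on waveguides with obstacles]{Modified scattering for the cubic NLS on waveguides with obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

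\begin{abstract}
We study the cubic nonlinear Schr\"odinger equation on waveguides of dimension at most three with finitely many straight ends. The ends may have different cross-sections, and the compact part may contain obstacles and a potential. Assuming a polynomial bound for the cutoff resolvent, we show that small localized solutions are global, decay at the rate $t^{-1/2}$, and undergo modified scattering on each end. Examples include a Dirichlet strip with a disc removed and the line with a monotone step potential.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the cubic nonlinear Schr\"odinger equation (NLS) on a waveguide $X$:
\begin{equation}\label{nls}
\begin{cases}
i\partial_t u=Hu+\lambda|u|^2u,\\
u(0)=u_0,
\end{cases}
\qquad H=-\tfrac12\Delta+V,\quad\lambda\in\R.
\end{equation}
By a waveguide we mean a smooth connected Riemannian manifold of dimension $d\in\{1,2,3\}$, possibly with boundary, that contains finitely many disjoint \emph{ends} $X_j$. Each end is isometric to $[-3,\infty)_x\times(Y_j)_z$, with $Y_j$ compact and connected, and the set
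\[
K=X\setminus\textstyle\bigcup_j\bigl((0,\infty)\times Y_j\bigr)
\]
is compact. The potential $V$ is smooth, real, and equal to a constant $V_j$ on $X_j$. We set $A_j=-\frac12\Delta_{Y_j}+V_j$, and we impose Dirichlet conditions for both $H$ and $A_j$. If $d=1$, then $Y_j$ is a point and $A_j=V_j$. The eigenvalues of the operators $A_j$ are called \emph{thresholds}.

Only one direction is available for dispersion, so the cubic term has a long-range effect. This effect has been described on the line \cite{HN} and on products such as $\R\times\T^n$ \cite{HPTV}, where the linear flow acts on each transverse mode separately. We ask what happens when an obstacle, a junction, or a potential couples modes with different thresholds. Our only spectral assumption is that there is $M\geq0$ such that for every compact $K'\subset X$,
\begin{equation}\label{R}\tag{R}
\|1_{K'}(H-E)^{-1}1_{K'}\|_{L^2\to L^2}\leq C_{K'}\jb{E}^M\qtq{for all}\im E>0.
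\end{equation}

We extend $\jb{x}$ from the ends to a smooth positive function on $X$. We call $u_0\in H^\infty(X)$ \emph{admissible} if $\jb{x}^2u_0\in L^2$ and the functions $\partial_t^lu(0)$, $l\geq0$, computed from \eqref{nls} vanish on $\partial X$. The last condition is automatic if $u_0$ vanishes near $\partial X$.

We prove the following.

\begin{theorem}\label{T}
Assume \eqref{R} and let $\gamma=10^{-3}$. There is an integer $m$ such that if $u_0$ is admissible and
\[
\eps:=\|u_0\|_{H^m}+\|\jb{x}^2u_0\|_{L^2}
\]
is small enough, then \eqref{nls} has a unique solution $u\in C([0,\infty);H^\infty\cap H^1_0)$. It satisfies
\begin{equation}\label{E:decay}
\|u(t)\|_{L^\infty(K)}\lesssim\eps\jb{t}^{-\frac12-\gamma},\qquad
\sup_{x\geq0}\|u(t,x,\cdot)\|_{H^1(Y_j)}\lesssim\eps\jb{t}^{-\frac12}.
\end{equation}
For every end $X_j$ and every $y\geq0$, there is a unique solution $a_j(\cdot,y)\in C([1,\infty);D(A_j))$ of
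\begin{equation}\label{ode}
i\partial_ta=A_ja+\lambda t^{-1}|a|^2a\qtq{on}Y_j
\end{equation}
such that, for $t\geq1$,
\begin{equation}\label{E:asy}
\sup_{x\geq0}\bigl\|u(t,x,\cdot)-(it)^{-\frac12}e^{\frac{ix^2}{2t}}a_j(t,\tfrac xt)\bigr\|_{H^2(Y_j)}\lesssim\eps t^{-\frac12-\gamma}.
\end{equation}
The same difference is $O(\eps t^{-\gamma})$ in $L^2([0,\infty)\times Y_j)$.
\end{theorem}

When $d\leq2$ the asymptotics are explicit. In this case $Y_j$ is a point, a circle, or an interval. Let $e_p$ be the corresponding orthonormal eigenbasis of $A_j$ (the constant, the exponentials, or the sines), with eigenvalues $\mu_p$.

\begin{corollary}\label{C}
If $d\leq2$, then $\|u(t)\|_{L^\infty(X)}\lesssim\eps\jb{t}^{-1/2}$. On each end there are functions $W_p$ with $\sum_p|W_p(y)|\lesssim\eps\jb{y}^{-2}$ such that, uniformly for $x\geq0$ and $z\in Y_j$,
\[
u(t,x,z)=(it)^{-\frac12}e^{\frac{ix^2}{2t}}\sum_pW_p(\tfrac xt)e^{-i\mu_pt-i\lambda\Phi_p(\frac xt)\log t}e_p(z)+O(\eps t^{-\frac12-\gamma}),
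\]
where $\Phi_p=2\sum_q\|e_pe_q\|_{L^2}^2|W_q|^2-\|e_p\|_{L^4}^4|W_p|^2$.
\end{corollary}

\begin{remark}
Proposition~\ref{P:examples} verifies \eqref{R} for three families: repulsive potentials $V(x,z)$ of any size on $\R\times Y$, including monotone steps; star-shaped tubes closed at one end; and planar strips with suitable convex obstacles, including any disc. For these the results are unconditional.

Condition \eqref{R} excludes eigenvalues and threshold resonances. Thus $V\equiv0$ on $\R\times Y$ is not covered, just as $V\equiv0$ is not a generic potential on $\R$. Nothing is assumed about the spacing or the arithmetic of the thresholds.
\end{remark}

\begin{remark}
The $L^2$ statement gives $\|u_0\|_{L^2}^2=\sum_j\int_0^\infty\|a_j(t,y)\|_{L^2}^2\,dy$, so the rate $t^{-1/2}$ is optimal for every nonzero solution. We have not tried to optimize $m$ or $\gamma$.
\end{remark}

Let us place these results among earlier ones. On the line, modified scattering for small data was proved by Hayashi and Naumkin \cite{HN}; see also \cite{KP}. Decaying potentials were treated in \cite{N,GPR,CP,St}, and the repulsive delta potential in \cite{MMS}. For recent work on non-generic potentials and on variable coefficients, see \cite{Po} and \cite{OPT}. In all of these problems there is a single threshold. For steplike potentials, which have two, scattering was obtained in \cite{FV} for mass-supercritical powers.

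The closest work on waveguides is that of Hani, Pausader, Tzvetkov, and Visciglia \cite{HPTV}, who proved modified scattering on $\R\times\T^n$ for $n\leq4$. It was extended to convolution potentials in \cite{GPT} and to rescaled or Diophantine tori in \cite{WY,CS}. These papers rely on separation of variables. For waveguides that are not products, the linear theory has been developed by D'Ancona and Racke \cite{DR} and by Christiansen and Datchev \cite{CD1,CD2,CD3}, who established resolvent bounds of the type \eqref{R} and used them to study linear waves. To our knowledge, Theorem~\ref{T} is the first result on sharp decay or modified scattering for \eqref{nls} in which the linear flow couples different thresholds. It also allows cross-sections other than tori.

\subsection{Strategy of the proof}
The usual argument controls $Ju=(x+it\partial_x)u$ in $L^2$, and it succeeds provided $\|Ju(t)\|_{L^2}$ grows more slowly than $t^{1/4}$. The following heuristic shows why this fails here. A wave starting at distance $T^{1/2}$ from $K$ may have mass $T^{-1}$. If its speed is $T^{-1/2}$, it reaches $K$ at time $T$. A fraction $T^{-1/2}$ of its mass then leaves in a lower transverse mode, with speed of order one. On this part $|J|\sim T$, so $\|Ju\|_{L^2}\sim T^{1/4}$. In terms of fractional powers, a bound for $|J|^{1/2+\kappa}$ on incoming waves gives only a bound for $|J|^{1/2+\kappa/2}$ on outgoing waves. The nonlinearity can send outgoing waves back to $K$, so this loss may be repeated.

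We overcome the loss by proving that the incoming waves produced by the nonlinearity are better than the solution itself. If $u$ carries the weight $|J|^{1/2+\kappa}$, then they essentially carry $|J|^{1/2+5\kappa/2}$. After passing through $K$ they still carry $|J|^{1/2+5\kappa/4}$, which is more than was assumed.

To obtain this gain, we cut $u$ off to an end and write it as $(it)^{-1/2}e^{ix^2/2t}v(t,x/t)$, as in \cite{HN}. There are three cases.
\begin{itemize}
\item Where $x/t$ is small, the nonlinearity is small because $v$ vanishes near zero velocity.
\item Elsewhere, the interactions that nearly preserve $J$ act as a hermitian operator, so they do not amplify the incoming part.
\item The remaining interactions oscillate in time, whatever the transverse frequencies are.
\end{itemize}
Vanishing at zero velocity and a hermitian structure were used in \cite{N,MMS} to control the profile in the case of one threshold. The use of improved local decay to compare with the flat equation appears in \cite{St}. We need no distorted Fourier transform: the region $K$ enters only through a linear local decay estimate.

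Section~\ref{S:linear} contains the linear estimates. In Section~\ref{S:end} we set up a bootstrap and prove energy and weighted bounds. The estimate for incoming waves is proved in Section~\ref{S:in}. We close the bootstrap and obtain \eqref{E:decay} in Section~\ref{S:decay}, and we prove \eqref{E:asy} and Corollary~\ref{C} in Section~\ref{S:asy}.

\subsection*{Notation}
We fix
\[
\kappa=\tfrac1{100},\qquad s=\tfrac12+\kappa,\qquad s_0=s+\tfrac{\kappa}{10},\qquad\delta=\tfrac{\kappa}{100}.
\]
The integer $m=2N+1$ is large, depending only on $M$. Implicit constants may depend on $X,V,\lambda,m$. Adding a constant to $V$ multiplies $u$ and $a_j$ by the same phase, so after Proposition~\ref{P:examples} we assume $V\geq1$.

Let $\chi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. For dyadic $R\geq1$ put $\varphi_R^\pm(r)=1_{\pm r>0}[\chi(r/R)-\chi(2r/R)]$. Then $\varphi^\pm_R$ is supported where $R/2\leq\pm r\leq2R$, and
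\begin{equation}\label{LP}
1=\chi(2r)+\textstyle\sum_R(\varphi_R^++\varphi_R^-).
\end{equation}
The Fourier transform is $\F\phi(y)=(2\pi)^{-1/2}\int e^{-iry}\phi(r)\,dr$.

\section{The linear Schr\"odinger equation on a waveguide}\label{S:linear}

\subsection{The resolvent condition}
We first give examples. Resolvent bounds in the geometries (b) and (c) below, and the multiplier argument, are due to Christiansen and Datchev \cite{CD3}. We include a proof in the form that we need. In this subsection $x$ is a global coordinate, and $\bn_x$ is the $x$-component of the outer normal $\bn$.

\begin{proposition}\label{P:examples}
A waveguide satisfies \eqref{R} with $M=\frac12$ in each of these cases.
\begin{itemize}
\item[(a)] $X=\R\times Y$, $x\partial_xV\leq0$, and $V(\cdot,z)$ is nonconstant for every $z\in Y$.
\item[(b)] $V=0$, $X\subset(0,\infty)\times\R^{d-1}$ has ends parallel to the $x$-axis, and $\bn_x\leq0$.
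\item[(c)] $V=0$ and $X=(\R\times[-1,1])\setminus O$, where $O\Subset\R\times(-1,1)$ is a smooth convex domain on whose closure the maximum and minimum of $z$ are attained at $x=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K'=X\cap\{|x|\leq x_1\}$ with $x_1$ large. Let $\psi$ be smooth and supported in $K'$, and let $\phi=(H-E)^{-1}\psi$, extended by zero outside $X$. We may assume $\nu=\im E\leq1$. Put
\[
Q=\jb{E}^{\frac12}\|\psi\|_{L^2}\|\phi\|_{L^2(K')}+\|\psi\|_{L^2}^2.
\]
Pairing the equation with $\phi$ and taking real and imaginary parts gives $\nu\|\phi\|_{L^2}\|\phi\|_{H^1}\lesssim Q$.

For $L\geq x_1$, let $k$ be the odd function with $k'=(1+|x|/L)^{-2}$. Integration by parts gives
\begin{multline*}
\int_X\bigl(k'|\phi_x|^2-\tfrac14k'''|\phi|^2-kV_x|\phi|^2\bigr)-\tfrac12\int_{\partial X}k\bn_x|\partial_\bn\phi|^2\\
=2\re\jb{\psi+i\nu\phi,\,k\phi_x+\tfrac12k'\phi}.
\end{multline*}
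The right side is $O(\|\psi\|_{L^2}\|\phi_x\|_{L^2(K')}+LQ)$. As a measure, $k'''\leq6L^{-2}(k')^2$. On each half-line we have Hardy's inequality
\[
\tfrac{9}{4L^2}\int_0^\infty(k')^2|\phi|^2\,dx\leq\int_0^\infty k'|\phi_x|^2\,dx+\tfrac{3}{2L}|\phi(0)|^2.
\]
In all three cases $xV_x\leq0$ and $x\bn_x\leq0$. Using the trace inequality at $x=0$, we obtain for large $L$
\[
P:=\|\phi_x\|_{L^2(K')}^2+\int_X|xV_x||\phi|^2+\int_{\partial X}|x\bn_x||\partial_\bn\phi|^2\lesssim L^{-1}\|\phi\|^2_{L^2(K')}+LQ.
\]
It therefore suffices to show $\|\phi\|_{L^2(K')}^2\lesssim P+Q$ and then fix $L$ large.

In cases (a) and (b) this is Poincar\'e's inequality in $x$. In case (c) we may assume $\re E\geq0$, since $H$ is strictly positive. Choose a real $\zeta(x)\not\equiv0$ supported slightly to the left of the rightmost point of $\overline O$, so that $|x\bn_x|\gtrsim1$ on the part of $\partial O$ over its support. Use the multiplier $\zeta^2(z-1)\phi_z$ above $O$ and $\zeta^2(z+1)\phi_z$ below $O$. The walls do not contribute, and the term containing $\re E$ has a favorable sign. This gives $\|\zeta\phi_z\|_{L^2}^2\lesssim P+Q$. Poincar\'e's inequality in $z$ and then in $x$ finishes the proof.
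\end{proof}

\subsection{Local decay}
Fix $\omega\in C_c^\infty((0,1))$ with $\int\omega=1$ and $\int\tau^l\omega(\tau)\,d\tau=0$ for $1\leq l<N$. For $\Lambda\geq1$, define
\[
P_\Lambda q(t)=\int\omega(\tau)q(t-\tau/\Lambda)\,d\tau.
\]

\begin{proposition}\label{P:LD}
Assume \eqref{R} and let $\frac12<\sigma<1$. Let $h\in L^2$ have compact support in $[0,\infty)\times K$, and let $(i\partial_t-H)q=h$ with $q=0$ for $t<0$. Then, with $M'=2M+3$,
\[
\|\jb{t}^\sigma P_\Lambda q\|_{L^2(\R\times K)}\lesssim\Lambda^{M'}\|\jb{t}^\sigma h\|_{L^2(\R\times K)}.
\]
\end{proposition}

\begin{proof}
Let $\mathsf R(E)=1_K(H-E)^{-1}1_K$. We first estimate its increments in terms of those of the flat problem; compare the use of Vodev's identity in \cite{CD1}. Let $\im E=\nu\in(0,1]$ and $E'=E+\ell$ with $\ell\in[-1,1]$. For unit vectors $\psi,\psi'\in L^2(K)$, set $\phi=(H-E)^{-1}\psi$ and $\phi'=(H-E')^{-1}\psi'$. Since $H$ is real and symmetric,
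\[
\int_X\psi\,[\mathsf R(E)-\mathsf R(E')]\psi'=(E-E')\int_X\phi\phi'.
\]
The integral over $K$ is $O(\jb{E}^{2M})$. On the part $x\geq0$ of an end, expand in a real orthonormal eigenbasis of $A_j$:
\[
\phi=\sum_pc_pe^{i\xi_px}e_p,\qquad\xi_p=\sqrt{2(E-\mu_p)},\quad\im\xi_p>0,
\]
and likewise for $\phi'$. By \eqref{R}, local elliptic regularity, and the trace inequality, $\|c\|_{\ell^2}+\|c'\|_{\ell^2}\lesssim\jb{E}^{M+1}$. The integral of $\phi\phi'$ over $x\geq0$ equals $i\sum_pc_pc_p'/(\xi_p+\xi_p')$. Both $\xi_p$ and $\xi_p'$ lie in the first quadrant, so
\[
|\xi_p+\xi_p'|^2\geq|\xi_p|^2+|\xi_p'|^2\geq|\ell|+\mathsf d(E),
\]
where $\mathsf d(E)$ is the distance from $\re E$ to the set of thresholds. Hence
\[
\|\mathsf R(E+\ell)-\mathsf R(E)\|\lesssim\jb{E}^{2M+2}|\ell|\bigl[1+(|\ell|+\mathsf d(E))^{-\frac12}\bigr].
\]

Write $\tilde q(E)=\int e^{iEt}q(t)\,dt$ and $\mathsf M(E)=\tilde\omega(E/\Lambda)\mathsf R(E)$, so that $1_K\widetilde{P_\Lambda q}=-\mathsf M\tilde h$. By Weyl's law, a unit interval around $\re E$ contains $O(\jb{E})$ thresholds. Thus on the line $\im E=\nu$, uniformly in $\nu$,
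\[
\sup\|\mathsf M\|\lesssim\Lambda^M,\qquad\int\|\mathsf M(E+\ell)-\mathsf M(E)\|^2\,dE\lesssim\Lambda^{2M'}\ell^2\log\tfrac{2}{|\ell|}.
\]
The description of $H^\sigma$ by first differences and the embedding $H^\sigma\subset L^\infty$ now give $\|\mathsf M\tilde h\|_{H^\sigma}\lesssim\Lambda^{M'}\|\tilde h\|_{H^\sigma}$ on this line. Apply Plancherel's theorem and let $\nu\to0$.
\end{proof}

\subsection{The free flow on an end}
Fix an end and drop the index $j$. Let $\cH=D(A^2)$, a closed subspace of $H^4(Y)\subset W^{2,\infty}(Y)$. A product of three elements of $\cH$ vanishes on $\partial Y$ together with its Laplacian. Hence $(\phi_1,\phi_2,\phi_3)\mapsto\phi_1\bar\phi_2\phi_3$ is bounded on $\cH$. For functions on $\R\times Y$ we abbreviate $L^2(\R;\cH)$ by $L^2\cH$, and similarly for other spaces, and we set
\[
\|\phi\|_\sigma=\|\jb{r}^\sigma\phi(r)\|_{L^2\cH}.
\]
The symbol $L^2$ alone means $L^2(\R\times Y)$.

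For $t\geq1$ we have the factorization
\[
e^{\frac{it}2\partial_x^2}\phi(x)=(it)^{-\frac12}e^{\frac{ix^2}{2t}}(\cV_t\phi)(\tfrac xt),\qquad\cV_t\phi=\F\bigl[e^{\frac{ir^2}{2t}}\phi\bigr].
\]
The operator $\cV_t$ is unitary and $\|\cV_t\phi\|_{H^\sigma\cH}=\|\phi\|_\sigma$. Sobolev embedding and the bound $|e^{ir^2/2t}-1|\lesssim\min(1,r^2/t)$ give
\begin{equation}\label{V}
\|\cV_t\phi\|_{C^\kappa\cH}\lesssim\|\phi\|_s,\qquad\|(\cV_t-\F)\phi\|_{L^\infty\cH\cap L^2\cH}\lesssim t^{-\frac\kappa2}\|\phi\|_s.
\end{equation}

For a bounded function $\mathfrak m(\alpha,\beta)$, define
\[
\cT_t^{\mathfrak m}[\phi_1,\phi_2,\phi_3](r)=\frac1{2\pi t}\iint e^{-\frac{i\alpha\beta}t}\mathfrak m\,\phi_1(r+\alpha)\bar\phi_2(r+\alpha+\beta)\phi_3(r+\beta)\,d\alpha\,d\beta.
\]
We omit $\mathfrak m$ when $\mathfrak m=1$. As in \cite{KP}, the convolution theorem shows that
\begin{equation}\label{T1}
\cV_t\cT_t[\phi_1,\phi_2,\phi_3]=t^{-1}\,\cV_t\phi_1\,\overline{\cV_t\phi_2}\,\cV_t\phi_3.
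\end{equation}
Since $s>\frac12$, Young's inequality gives
\begin{equation}\label{T2}
\|\cT_t^{\mathfrak m}[\phi_1,\phi_2,\phi_3]\|_s\lesssim t^{-1}\|\mathfrak m\|_{L^\infty}\|\phi_1\|_s\|\phi_2\|_s\|\phi_3\|_s.
\end{equation}

The next lemma is a form of the local smoothing estimate of \cite{KPV}.

\begin{lemma}\label{L:smooth}
Let $J\subset[\tau,2\tau]$ be an interval, $\tau\geq1$.

{\rm(i)} If $h$ takes values in a Hilbert space and $\Phi(r)=\int_Jt^{-1/2}e^{-ir^2/2t}h(t)\,dt$, then
\[
\sup_r\|\Phi(r)\|\leq\|h\|_{L^2(J)},\qquad\int_\R|r|\,\|\Phi(r)\|^2\,dr\lesssim\tau\|h\|^2_{L^2(J)}.
\]

{\rm(ii)} If $g$ is supported in $|x|\leq2$ and $\frac12\leq\sigma\leq\frac52$, then
\[
\Bigl\|\int_Je^{itA}e^{-\frac{it}2\partial_x^2}g(t)\,dt\Bigr\|_\sigma\lesssim\tau^\sigma\|g\|_{L^2(J;H^2\cH)}.
\]
\end{lemma}

\begin{proof}
The first bound in (i) is Cauchy--Schwarz. The second is Plancherel's theorem in the variables $1/t$ and $r^2/2$. For $\sigma=\frac12$, part (ii) follows from the explicit kernel, Minkowski's inequality in $x$, and (i). The identity $re^{-it\partial_x^2/2}=e^{-it\partial_x^2/2}(x+it\partial_x)$ then gives the case $\sigma=\frac52$, and we interpolate.
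\end{proof}

We also need to locate the waves that enter or leave the region $x\leq0$.

\begin{lemma}\label{L:ns}
Let $t,t'\geq1$, $x_0\in[-6,0]$, and $l\in\{0,1\}$. Suppose that
\begin{equation}\label{ns}
r\bigl(\tfrac1t-\tfrac1{t'}\bigr)\leq5R^{-\frac34}\quad\text{on the support of }\varphi_R^\pm.
\end{equation}
Then
\[
\bigl\|\cV_t\bigl[\varphi_R^\pm(r)(r-x_0)^le^{-\frac{i(r-x_0)^2}{2t'}}\bigr]\bigr\|_{L^2(y\geq10R^{-3/4})}\lesssim R^{-1}.
\]
\end{lemma}

\begin{proof}
The phase $\vartheta(r)=-ry+\frac{r^2}{2t}-\frac{(r-x_0)^2}{2t'}$ is quadratic, with $\vartheta''=\frac1t-\frac1{t'}$ and $\vartheta'=-y+r\vartheta''+x_0/t'$. Since $x_0\leq0$ and $r\vartheta''\leq y/2$, we have $|\vartheta'|\geq\frac13(y+|r\vartheta''|)$. Each integration by parts therefore gains a factor $(Ry)^{-1}$, and the function is $O(R^2(Ry)^{-n})$ for every $n$. As $Ry\geq R^{1/4}$, the claim follows.
\end{proof}

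\section{Energy and weighted estimates}\label{S:end}

We first recall the local theory. Since $d\leq3$, we have $D(H)\subset L^\infty$, and the cubic nonlinearity preserves $D(H^2)$ for the same reason that it preserves $\cH$. So there is a unique local solution in $C_tD(H^2)$. By Moser's inequality, it continues as long as $\|u\|_{L^\infty}$ is bounded. The function $\phi=\partial_t^lu$ solves
\begin{equation}\label{dt}
i\partial_t\phi=H\phi+\lambda(2|u|^2\phi+u^2\bar\phi)+S_l,
\end{equation}
where $S_l$ contains only time derivatives of order less than $l$. Suppose $l\geq2$ and $\partial_t^ju\in C_tH^{2l-2j}$ for $j\leq l$. Then the coefficients in \eqref{dt} are in $C^1_tL^\infty$, $S_l\in C^1_tL^2$, and $\phi(0)\in D(H)$ by admissibility. Hence $\phi\in C_tD(H)\cap C^1_tL^2$, and elliptic regularity gives the same hypothesis with $l+1$ in place of $l$. Thus all time derivatives of $u$ belong to $C_t(H^\infty\cap H^1_0)$.

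The next estimate uses a modified energy of the type introduced in \cite{PTV}.

\begin{proposition}[Energy estimate]\label{P:energy}
As long as $Z(t)=\|u(t)\|_{W^{2,\infty}(X)}$ stays below a small constant,
\begin{align}
\|\partial_t^Nu(t)\|_{L^2}+\|u(t)\|_{H^m}&\lesssim\eps\Bigl(1+\int_0^tZ^2\,dt'\Bigr)^{\frac m2},\label{en1}\\
\|\jb{x}^2u(t)\|_{L^2}&\lesssim\eps+t^2\sup_{t'\leq t}\|u(t')\|_{H^2}.\label{en2}
\end{align}
\end{proposition}

\begin{proof}
By the equation, $\partial_t^ju$ is a polynomial in $u$, $\bar u$, and their spatial derivatives, with at most $2j$ derivatives in each monomial. Moser's inequality gives
\[
\|\partial_t^ju\|_{H^l}\lesssim\|u\|_{H^{l+2j}},\qquad\|\partial_t^j(|u|^2u)\|_{H^l}\lesssim Z^2\|u\|_{H^{l+2j}}.
\]
Let $\phi=\partial_t^Nu$. Applying elliptic regularity successively to $\partial_t^ju\in H^1_0$, $j<N$, we find $\|u\|_{H^m}\lesssim\|\phi\|_{H^1}+Z^2\|u\|_{H^m}$. Consequently
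\[
\mathcal E:=\jb{H\phi,\phi}+\lambda\int_X\bigl(2|u|^2|\phi|^2+\re u^2\bar\phi^2\bigr)+2\re\jb{S_N,\phi}\sim\|u\|_{H^m}^2.
\]
Pairing \eqref{dt} with $\partial_t\phi$ yields
\[
\mathcal E'=\lambda\int_X\bigl(2\partial_t|u|^2\,|\phi|^2+\re\partial_t(u^2)\bar\phi^2\bigr)+2\re\jb{\partial_tS_N,\phi}.
\]

Each term here pairs $\phi$ with monomials of degree at least three. The orders $l_i$ of their factors satisfy $\sum l_i\leq2N+2$ and $l_i\leq2N$, and so $\sum(l_i-2)_+\leq2N-2$. Moser's inequality for $(u,\nabla u,\nabla^2u)$ bounds each monomial in $L^2$ by $CZ^2\|u\|_{H^{2N}}$. By interpolation and conservation of mass,
\[
|\mathcal E'|\lesssim Z^2\|u\|_{H^{m-1}}^2\lesssim Z^2\eps^{\frac2m}\mathcal E^{1-\frac1m},
\]
which gives \eqref{en1}.

For \eqref{en2}, integration by parts (justified by truncating the weight) gives
\[
\tfrac d{dt}\|\jb{x}^2u\|_{L^2}\lesssim\|\jb{x}\nabla u\|_{L^2}\lesssim\|\jb{x}^2u\|_{L^2}^{\frac12}\|u\|_{H^2}^{\frac12}.\qedhere
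\]
\end{proof}

We now pass to the ends. Let $\theta(x)$ be smooth, with $\theta=0$ for $x\leq-2$ and $\theta=1$ for $x\geq-1$. On a given end, put $U=\theta u$ and extend it by zero to $\R\times Y$. Then
\[
(i\partial_t+\tfrac12\partial_x^2-A)U=\lambda|U|^2U+g,\qquad g=\theta'u_x+\tfrac12\theta''u+\lambda(\theta-\theta^3)|u|^2u.
\]
The equation shows that $u$ and $Au$ vanish on $\partial Y$. So $U$, $g$, and their $x$-derivatives take values in $\cH$. Moreover, $g$ is supported in $-2\leq x\leq-1$, and $\|g\|_{H^2\cH}\lesssim\|u\|_{H^8(K)}$ when $\|u\|_{L^\infty}\leq1$. For $t\geq1$, define
\[
f=e^{-\frac{it}2\partial_x^2}U,\qquad v=\cV_tf,\qquad\cN(t)=\cT_t[f,f,f].
\]
We split $f=F+G$, where
\begin{equation}\label{FG}
\begin{aligned}
i\partial_tF&=AF+\lambda\cN,&F(1)&=f(1),\\
i\partial_tG&=AG+e^{-\frac{it}2\partial_x^2}g,\quad&G(1)&=0.
\end{aligned}
\end{equation}

Let $\eps_1=\eps^{1/2}$. Our bootstrap assumptions on $[0,T_*]$ are
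\begin{align}
\|u(t)\|_{W^{2,\infty}(X)}&\leq\eps_1\jb{t}^{-\frac12+\frac\delta m},\label{B1}\\
\|\jb{t}^{s_0}u\|_{L^2([0,T_*];H^8(K))}&\leq\eps_1,\label{B2}\\
\|\jb{r}^sf(t)\|_{H^6(\R\times Y)}&\leq\eps_1t^\delta\qquad(t\geq1),\label{B3}\\
\sup_y\|v(\cdot,y)\|_{L^2(J;L^\infty(Y))}&\leq\eps_1\qquad(J\subset[1,T_*],\ |J|\leq1).\label{B4}
\end{align}
The last two are imposed on every end, and $J$ denotes an interval. We have $\|\jb{r}^2f\|_{L^2}\lesssim\|\jb{x}^2u\|_{L^2}+t^2\|u\|_{H^2}$ and $\|f\|_{H^m}\lesssim\|u\|_{H^m}$. Proposition~\ref{P:energy}, Sobolev embedding, and interpolation therefore show that $u$ exists on $[0,4]$ and satisfies \eqref{B1}--\eqref{B4} there with $C\eps$ in place of $\eps_1$.

From now until Proposition~\ref{P:long} has been proved, we assume \eqref{B1}--\eqref{B4} for some $T_*\geq4$. All times lie in $[0,T_*]$, and all constants are independent of $T_*$. Put
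\[
\eta=\eps+\|\jb{t}^{s_0}u\|_{L^2([0,T_*];H^8(K))}\leq2\eps_1.
\]
For $t\geq1$, Proposition~\ref{P:energy}, \eqref{B1}, and Lemma~\ref{L:smooth}(ii) give
\begin{gather}
\|\partial_t^Nu\|_{L^2}+\|u\|_{H^m}+t^{-2}\|\jb{r}^2f\|_{L^2}\lesssim\eps t^\delta,\qquad\|v\|_{L^\infty}\lesssim\eps_1t^{\frac\delta m},\label{crude}\\
\|G(t)\|_\sigma\lesssim\eta\sum_{1\leq2^l\leq t}2^{l(\sigma-s_0)}\qtq{for}\tfrac12\leq\sigma\leq2.\label{G}
\end{gather}
Finally, $v(t,y)=0$ for $y\leq-2/t$. So \eqref{V} and \eqref{B3} imply
\begin{equation}\label{vanish}
\|v(t,y)\|_\cH\lesssim\eps_1t^\delta(y_++t^{-1})^\kappa.
\end{equation}

\begin{proposition}[Weighted estimates]\label{P:weight}
For $t\geq1$,
\[
\|\jb{r}f(t)\|_{L^2}\lesssim\eta t^{1-s_0+\delta},\qquad\|\jb{r}^sf(t)\|_{H^6}\lesssim\eta t^\delta.
\]
\end{proposition}

\begin{proof}
Let $\sigma\in\{s_0,1\}$ and $0<\ell\leq1$, and write $D_\ell\psi(y)=\psi(y+\ell)-\psi(y)$. We claim that
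\begin{equation}\label{diff}
\|D_\ell v(t)\|_{L^2}^2\lesssim\mathsf b(t):=\eta^2\ell^{2\sigma}t^{2(\sigma-s_0)+\delta}.
\end{equation}
The case $\sigma=1$ gives the first estimate. The case $\sigma=s_0$ gives $\|\varphi_R^\pm f\|_{L^2}\lesssim\eta t^\delta R^{-s_0}$. Interpolating with \eqref{crude}, as in \cite{HPTV}, we get $\|\varphi_R^\pm f\|_{H^6}\lesssim\eta t^\delta R^{-s_0(1-6/m)}$. This gives the second estimate once $s_0(1-6/m)>s$.

By \eqref{G}, it suffices to prove \eqref{diff} for $\phi=D_\ell\cV_tF$. Put
\begin{gather*}
\rho=\|\phi(t,y)\|_{L^2(Y)}^2,\qquad\rho_G=\|D_\ell\cV_tG(t,y)\|_{L^2(Y)}^2,\\
\Gamma=\|v(t,y)\|_{L^\infty(Y)}^2+\|v(t,y+\ell)\|_{L^\infty(Y)}^2.
\end{gather*}
Since $(i\partial_t+\frac1{2t^2}\partial_y^2-A)\cV_tF=\lambda t^{-1}|v|^2v$, we have
\begin{equation}\label{mass}
\partial_t\rho=-t^{-2}\partial_y\im\int_Y\bar\phi\,\partial_y\phi+O\bigl(t^{-1}\Gamma(\rho+\rho_G)\bigr).
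\end{equation}
By \eqref{crude} and \eqref{G}, $\|F\|_{L^2}\lesssim\eta$ and $\|\jb{r}^2F\|_{L^2}\lesssim\eta t^{2+\delta}$. Thus $\|\partial_y\phi\|_{L^2}\lesssim\eta\ell^\sigma t^{1+\sigma+\delta}$. Using \eqref{crude} and \eqref{G} once more,
\begin{equation}\label{errs}
t^{-\frac72}\|\partial_y\phi\|_{L^2}^2+\int\Gamma\rho_G\,dy\lesssim\mathsf b(t).
\end{equation}

The weight $\Gamma$ is small only on average in time, so we integrate by parts in $t$. Let $J=[l,l']$, with $l\geq1$ an integer and $l'\leq l+1$, and let $S=\int_J\int\Gamma\rho\,dy\,dt$. Let $\tilde\Gamma$ be a mollification of $\Gamma$ in $y$ at scale $l^{-1/4}$. By \eqref{V} and \eqref{B3}, $|\Gamma-\tilde\Gamma|\lesssim\eps_1^2l^{2\delta-\kappa/4}\leq\eps_1^2$. By \eqref{B4}, the function $\Theta=\int_l^t\tilde\Gamma\,dt'$ satisfies $|\Theta|+l^{-1/4}|\partial_y\Theta|\lesssim\eps_1^2$ on $J$. Writing $\tilde\Gamma\rho=\partial_t(\Theta\rho)-\Theta\partial_t\rho$ and using \eqref{mass}, we obtain
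\[
S\lesssim\eps_1^2\Bigl[\sup_J\bigl(\|\phi\|_{L^2}^2+l^{-\frac74}\|\phi\|_{L^2}\|\partial_y\phi\|_{L^2}\bigr)+S+\mathsf b(l)\Bigr].
\]
In view of \eqref{errs}, $S\lesssim\eps_1^2\sup_J\|\phi\|_{L^2}^2+\mathsf b(l)$.

Now integrate \eqref{mass} in $y$ and $t$. The function $\mathsf D(t)=\sup_{[1,t]}\|\phi\|_{L^2}^2$ satisfies
\[
\mathsf D(t)\lesssim\eps^2\ell^2+\sum_{1\leq l\leq t}l^{-1}\bigl[\eps_1^2\mathsf D(\min(l+1,t))+\mathsf b(l)\bigr].
\]
Since $\eps_1^2\ll\delta$, Gronwall's inequality gives $\mathsf D\lesssim\mathsf b$.
\end{proof}

\section{Incoming waves}\label{S:in}

Let $w=e^{it\partial_x^2/2}F$. This function solves the flat equation with source $\lambda|U|^2U$ and data $w(1)=U(1)$. Its values near $x=0$ measure what the end sends towards $K$. This section is devoted to the following estimate, whose exponent is larger than the exponent $s_0$ in \eqref{B2}.

\begin{proposition}\label{P:in}
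Let $T\geq1$, $I=[T,2T]\cap[1,T_*]$, and $x_0\in[-6,0]$. Then
\[
\|\partial_xw(\cdot,x_0)\|_{L^2(I\times Y)}\lesssim\eps T^{-s-\frac\kappa5}.
\]
\end{proposition}

By \eqref{T2}, $\|\varphi_R^\pm\cN(t)\|_{L^2}\lesssim\eps_1^3t^{-1+3\delta}R^{-s}$. We need to gain a factor $R^{-3\kappa/2}$ on the part that returns to $x_0$. For early times this is immediate. Indeed, \eqref{T1}, \eqref{crude}, and Proposition~\ref{P:weight} give
\[
\|\jb{r}\cN\|_{L^2}\lesssim t^{-1}\|v\|_{L^\infty}^2\|\jb{r}f\|_{L^2}\lesssim\eps_1^3t^{-\frac12},
\]
and therefore
\begin{equation}\label{early}
\int_{1\leq t\leq R^{3/4}}\|\varphi_R^\pm\cN(t)\|_{L^2}\,dt\lesssim\eps_1^3R^{-\frac58}\leq\eps_1^3R^{-s-\frac{3\kappa}2}.
\end{equation}

The next two lemmas treat $\varphi_R^+\cN$ for $R^{3/4}\leq t\leq R^{7/4}$. Put $L=\frac1{10}R^{15/16}$ and
\[
\cN_R^{\rm osc}=\varphi_R^+\cT_t^{\mathfrak m}[f,f,f],\qquad\mathfrak m=\bigl(1-\chi(\tfrac\alpha L)\bigr)\bigl(1-\chi(\tfrac\beta L)\bigr).
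\]

\begin{lemma}[Oscillatory part]\label{L:osc}
Let $1\leq\tau\leq R^{7/4}$. Divide an interval $J\subset[\tau,2\tau]$ into $n=\lceil R^{1/24}\rceil$ equal intervals $J_l$. Then
\[
\sum_l\Bigl\|\int_{J_l}e^{itA}\cN_R^{\rm osc}(t)\,dt\Bigr\|_{L^2}\lesssim\eps_1^3\tau^{3\delta}R^{-s-\frac1{48}}.
\]
\end{lemma}

\begin{proof}
Let $o_l$ be the oscillation of $e^{itA}f(t)$ on $J_l$ in the norm $\|\cdot\|_s$. By \eqref{FG}, \eqref{T2}, and Lemma~\ref{L:smooth}(ii),
\[
o_l\lesssim\eps_1^3\tau^{3\delta}n^{-1}+\tau^s\|u\|_{L^2(J_l;H^8(K))}.
\]
Since $\tau^{3\delta}\leq n^{1/2}$, Cauchy--Schwarz and \eqref{B2} give $\sum_lo_l\lesssim\eps_1n^{1/2}$. On each $J_l$, replace $e^{itA}f(t)$ by its value $\phi$ at the left endpoint. By \eqref{T2}, the total error is $O(\eps_1^3\tau^{2\delta}R^{-s}n^{-1/2})$.

Write $\phi=\sum_{p\geq1}\phi_p(r)e_p$ in a real eigenbasis of $A$, ordered by eigenvalue. We have $\|e_p\|_{L^\infty}\lesssim\|e_p\|_{H^2}\lesssim\mu_p$, and $\mu_p\gtrsim p$ by Weyl's law. Hence
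\[
\sum_p\|e_p\|_{L^\infty}\|\jb{r}^s\phi_p\|_{L^2(\R)}\lesssim\|\phi\|_s\lesssim\eps_1\tau^\delta.
\]
For fixed $p_1,p_2,p_3,\alpha,\beta$, the time integral applies to $e_{p_1}e_{p_2}e_{p_3}$ the operator
\[
\int_{J_l}e^{-\frac{i\alpha\beta}t}e^{it(A-\mu_{p_1}+\mu_{p_2}-\mu_{p_3})}\,\frac{dt}t.
\]
On each eigenspace of $A$, the second derivative of the phase has modulus $2|\alpha\beta|t^{-3}\gtrsim L^2\tau^{-3}$. By van der Corput's lemma, the norm of this operator on $L^2(Y)$ is $O(\tau^{1/2}L^{-1})=O(R^{-1/16})$. Young's inequality now bounds the frozen terms by $Cn\eps_1^3\tau^{3\delta}R^{-s-1/16}$ in total. Both $n^{-1/2}$ and $nR^{-1/16}$ are $O(R^{-1/48})$.
\end{proof}

\begin{lemma}[Hermitian part]\label{L:herm}
For $R^{3/4}\leq t\leq R^{7/4}$,
\[
\|\varphi_R^+\cN(t)-\cN_R^{\rm osc}(t)\|_{L^2}\lesssim\eps_1^3t^{-1+5\delta}R^{-s-\frac{3\kappa}2}.
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_R^+$ and
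\[
1-\mathfrak m=\chi(\tfrac\alpha L)+\chi(\tfrac\beta L)-\chi(\tfrac\alpha L)\chi(\tfrac\beta L).
\]
In the last term, all three copies of $f$ are evaluated at points of size at least $R/10$. Placing one in $L^2\cH$ and two in $L^1\cH$ bounds this term by $C\eps_1^3t^{-1+3\delta}R^{-s-2\kappa}$.

The first two terms contribute equally. For $|\alpha|\leq2L$,
\[
|\varphi(r)-\varphi(r+\alpha)|\lesssim R^{-\frac1{16}}1_{|r+\alpha|\geq R/4}.
\]
So in the first term we may move $\varphi$ onto the first copy of $f$, with an error $O(\eps_1^3t^{-1+3\delta}R^{-s-1/16})$. The variable $\alpha$ is the frequency of the product of the other two factors in \eqref{T1}. Thus
\[
2\cT_t^{\chi(\alpha/L)}[\varphi f,f,f]=Q(t)\varphi f,\qquad Q(t)=2t^{-1}\cV_t^{-1}\varrho\,\cV_t,\quad\varrho=\chi(\tfrac{-i\partial_y}L)|v|^2.
\]
The function $\varrho$ is real, so $Q(t)$ is self-adjoint on $L^2$. By \eqref{crude}, $\|Q(t)\|\lesssim\eps_1^2t^{-1+\delta}$.

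We next show that $Q\varphi G$ is also an error. The function $G(t)$ is a superposition of the functions $e^{-i(r-x_0)^2/2t'}$ with $t'\leq t$ and $x_0\in[-2,-1]$. For these \eqref{ns} holds, because $r>0$. Lemma~\ref{L:ns} gives
\[
\|\cV_t\varphi G\|_{L^2(y\geq10R^{-3/4})}\lesssim R^{-1}\int_1^t\|g\|_{L^2}\,dt'\lesssim\eps_1R^{-1}.
\]
For $y\leq10R^{-3/4}$, we use \eqref{vanish} and $t^{-1}+L^{-1}\lesssim R^{-3/4}$ to get $|\varrho|\lesssim\eps_1^2t^{2\delta}R^{-3\kappa/2}$. Also $\|\varphi G\|_{L^2}\lesssim\eps_1R^{-s}$ by \eqref{G}. Altogether,
\begin{equation}\label{herm}
\varphi\cN-\cN_R^{\rm osc}=Q(t)\varphi F+O_{L^2}\bigl(\eps_1^3t^{-1+3\delta}R^{-s-\frac{3\kappa}2}\bigr).
\end{equation}

It remains to bound $\varphi F$. Let
\[
\Xi(t)=-i\lambda\int_{R^{3/4}}^te^{-i(t-t')A}\cN_R^{\rm osc}(t')\,dt'.
\]
Since $\frac1{48}>\frac{3\kappa}2$, Lemma~\ref{L:osc} gives $\|\Xi(t)\|_{L^2}\lesssim\eps_1^3t^{3\delta}R^{-s-3\kappa/2}$. By \eqref{FG} and \eqref{herm}, the function $\psi=\varphi F-\Xi$ solves
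\[
i\partial_t\psi=(A+\lambda Q(t))\psi+O_{L^2}\bigl(\eps_1^3t^{-1+4\delta}R^{-s-\frac{3\kappa}2}\bigr).
\]
By \eqref{early} and $\|\jb{r}f(1)\|_{L^2}\lesssim\eps$, we have $\|\psi(R^{3/4})\|_{L^2}\lesssim\eps_1R^{-s-3\kappa/2}$. As $A+\lambda Q$ is self-adjoint, it follows that
\[
\|\varphi F(t)\|_{L^2}\lesssim\eps_1t^{4\delta}R^{-s-\frac{3\kappa}2}.
\]
Inserting this in \eqref{herm} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:in}]
We argue by duality. Let $\|h\|_{L^2(I\times Y)}=1$, with $h=0$ outside $I$. By \eqref{FG} and the formula for the free kernel,
\begin{equation}\label{dual}
\int_I\jb{\partial_xw(t',x_0),h(t')}_{L^2(Y)}\,dt'=\jb{f(1),\Psi(1)}-i\lambda\int_1^{\sup I}\jb{\cN(t),\Psi(t)}\,dt,
\end{equation}
where, for an absolute constant $c$,
\[
\Psi(t,r)=c\int_t^\infty(t')^{-\frac32}(r-x_0)e^{-\frac{i(r-x_0)^2}{2t'}}e^{i(t'-t)A}h(t')\,dt'.
\]
Set $B_R=\min\{R^{3/2}T^{-1},R^{1/2}T^{-1/2}\}$. Lemma~\ref{L:smooth}(i) gives
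\begin{equation}\label{Psi}
\begin{aligned}
\|\Psi(t)\|_{L^2(|r|\leq2R)}&\lesssim B_R,\\
\|e^{it_1A}\Psi(t_1)-e^{it_2A}\Psi(t_2)\|_{L^2(|r|\leq2R)}&\lesssim B_R\|h\|_{L^2([t_1,t_2]\times Y)}.
\end{aligned}
\end{equation}
Note that $B_R\geq T^{-1}$ and
\begin{equation}\label{sum}
\sum_RB_RR^{-\sigma}\lesssim T^{-\frac14-\frac\sigma2}\qtq{for}\tfrac12<\sigma<\tfrac32.
\end{equation}

Insert \eqref{LP} into \eqref{dual}. The term containing $f(1)$ is $O(\eps T^{-3/4})$ by \eqref{sum} with $\sigma=1$. The piece $\chi(2r)$ of the integral is $O(\eps_1^3T^{-1+3\delta})$. We claim that
\begin{equation}\label{claim}
\Bigl|\int_1^{\sup I}\jb{\cN(t),\varphi_R^\pm\Psi(t)}\,dt\Bigr|\lesssim\eps_1^3T^{5\delta}B_RR^{-s-\frac{3\kappa}2}.
\end{equation}
By \eqref{sum}, these terms add up to $O(\eps_1^3T^{-s-\kappa/4+5\delta})$. Since $\eps_1^3\leq\eps$ and $5\delta=\kappa/20$, this proves the proposition. The times $t\leq R^{3/4}$ in \eqref{claim} are covered by \eqref{early}, and two cases remain.

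\emph{Case 1: the sign is $+$ and $R^{3/4}\leq t\leq R^{7/4}$.} By Lemma~\ref{L:herm}, we may replace $\varphi_R^+\cN$ by $\cN_R^{\rm osc}$. Split the time interval dyadically, and subdivide each piece as in Lemma~\ref{L:osc}. On $J_l$, replace $e^{itA}\Psi(t)$ by its value at the left endpoint. By \eqref{T2} and \eqref{Psi}, the error on one dyadic piece is at most
\[
C\eps_1^3\tau^{3\delta}R^{-s}B_R\,n^{-1}\sum_l\|h\|_{L^2(J_l\times Y)}\lesssim\eps_1^3\tau^{3\delta}B_RR^{-s-\frac1{48}}.
\]
Lemma~\ref{L:osc} gives the same bound for the frozen terms. We then sum over dyadic $\tau\leq2T$.

\emph{Case 2: the sign is $-$ and $t\geq R^{3/4}$, or the sign is $+$ and $t\geq R^{7/4}$.} Here \eqref{ns} holds for all $t'\geq t$. So Lemma~\ref{L:ns} gives
\begin{equation}\label{far}
\|\cV_t\varphi_R^\pm\Psi(t)\|_{L^2(y\geq10R^{-3/4})}\lesssim R^{-1}T^{-1}\leq R^{-1}B_R.
\end{equation}
Let $\zeta(y)=\chi(R^{3/4}y/10)$ and write
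\[
t\cV_t\cN=|\zeta v|^2\zeta v+(1-\zeta^3)|v|^2v.
\]
The second term is supported in $y\geq10R^{-3/4}$, and its $L^2$ norm is $O(\eps_1^3t^{3\delta})$. By \eqref{far}, it contributes $O(\eps_1^3T^{3\delta}B_RR^{-1})$.

For the first term, \eqref{vanish} gives $\|v\|_\cH\lesssim\eps_1t^\delta R^{-3\kappa/4}$ on the support of $\zeta$, while $\|\zeta\|_{\dot H^s}\sim R^{3\kappa/4}$. Using the description of $H^s$ by first differences, we get $\|\zeta v\|_{H^s\cH}\lesssim\eps_1t^\delta$, and then
\[
\bigl\||\zeta v|^2\zeta v\bigr\|_{H^s\cH}\lesssim\|\zeta v\|_{L^\infty\cH}^2\|\zeta v\|_{H^s\cH}\lesssim\eps_1^3t^{3\delta}R^{-\frac{3\kappa}2}.
\]
The norm of $\cV_t\varphi_R^\pm\Psi$ in $H^{-s}(\R;L^2(Y))$ is $O(R^{-s}B_R)$. Integrating against $dt/t$ completes the proof of \eqref{claim}.
\end{proof}

\section{Global existence and decay}\label{S:decay}

We now improve the bootstrap assumptions, beginning with \eqref{B2}.

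\begin{proposition}[Local decay]\label{P:local}
We have $\eta\lesssim\eps$ and $\|u(t)\|_{H^4(K)}\lesssim\eps\jb{t}^{-s_0}$.
\end{proposition}

\begin{proof}
On each end, reflect $w$ about $x=-3$ and set
\[
w^\sharp(t,x)=w(t,x)-w(t,-6-x),\qquad x\geq-3.
\]
Since $U$ is supported in $x\geq-2$, the function $w^\sharp$ solves the same equation as $w$ for $x\geq-3$, with the same data. It also vanishes at $x=-3$. Proposition~\ref{P:in} therefore gives
\begin{equation}\label{wsharp}
\|w^\sharp\|_{L^2(I\times[-3,0]\times Y)}+\|\partial_xw^\sharp\|_{L^2(I\times[-3,0]\times Y)}\lesssim\eps T^{-s-\frac\kappa5}.
\end{equation}

Let $\theta_1(x)$ be smooth, with $\theta_1=0$ for $x\leq-\frac52$ and $\theta_1=1$ for $x\geq-2$. We regard $\theta$ and $\theta_1w^\sharp$ as functions on $X$, defined on all ends at once and equal to zero elsewhere. Put
\[
u_1=\chi(t)(1-\theta)u(1),\qquad q=u-\theta_1w^\sharp-u_1.
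\]
Then $q(1)=0$ and
\[
(i\partial_t-H)q=h:=\lambda(1-\theta^3)|u|^2u-\theta_1'\partial_xw^\sharp-\tfrac12\theta_1''w^\sharp-(i\partial_t-H)u_1.
\]
The function $h$ is supported in $K$. With $\sigma=s+\kappa/6$, the bounds \eqref{B1}, \eqref{B2}, and \eqref{wsharp} give $\|t^\sigma h\|_{L^2([1,T_*]\times K)}\lesssim\eps$. Extend $h$ by zero outside $[1,T_*]$ and $q$ by Duhamel's formula, so that Proposition~\ref{P:LD} applies.

Let $T\geq4$ and $I=[T,2T]\cap[1,T_*]$. The value $P_\Lambda u(t)$ involves only times in $[t-1,t]$, so $P_\Lambda u=P_\Lambda q+\theta_1P_\Lambda w^\sharp$ on $I$. By Taylor's formula and \eqref{crude}, $\|u-P_\Lambda u\|_{L^2(X)}\lesssim\eps\Lambda^{-N}T^\delta$ on $I$. Hence
\[
\|u\|_{L^2(I\times K)}\lesssim\eps\bigl(\Lambda^{M'}T^{-s-\frac\kappa6}+\Lambda^{-N}T^{\frac12+\delta}\bigr).
\]
Take $\Lambda=T^{\kappa/(24M')}$ and $N\geq48M'/\kappa$. The right side is then $O(\eps T^{-s-\kappa/8})$. We interpolate with $\|u\|_{L^2(I;H^m)}\lesssim\eps T^{1/2+\delta}$. If $m$ is large enough, this gives
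\[
\|u\|_{L^2(I;H^8(K))}\lesssim\eps T^{-s-\frac\kappa9}.
\]
Summing over dyadic $T$ shows that $\eta\lesssim\eps$. The equation gives $\|\partial_tu\|_{H^4(K)}\lesssim\|u\|_{H^8(K)}$, so the second claim follows from Sobolev embedding on unit time intervals.
\end{proof}

Next we study the equation on a cross-section. We use the theorem of Blair, Smith, and Sogge \cite[Theorem~1.1]{BSS}: on a compact surface, closed or with Dirichlet boundary,
\[
\|e^{-itA}\phi\|_{L^4([0,1]\times Y)}\lesssim\|A^{\frac16}\phi\|_{L^2(Y)}.
\]
Combine this with the inequality $\|\phi\|_{L^\infty}\lesssim\|\phi\|_{L^4}^{2/3}\|\phi\|_{H^2}^{1/3}$ on each dyadic spectral piece. The total loss is $\frac89$ of a derivative, so
\begin{equation}\label{Str}
\|e^{-itA}\phi\|_{L^2([0,1];L^\infty(Y))}\lesssim\|\phi\|_{H^1(Y)},\qquad\phi\in H^1_0(Y).
\end{equation}
If $\dim Y\leq1$, then \eqref{Str} is just Sobolev embedding.

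\begin{lemma}\label{L:ode}
Let $I\subset[1,\infty)$ be an interval, $t_0\in I$, and $\mathcal R\in C(I;\cH)$. Let $b\in C(I;D(A))$ solve
\begin{equation}\label{odeR}
i\partial_tb=Ab+\lambda t^{-1}|b|^2b+\mathcal R,
\end{equation}
with $\|b(t_0)\|_{H^1}+\|\mathcal R\|_{L^1(I;\cH)}\leq\eps_2$ small. Write $[t]=\max\{t/t_0,t_0/t\}$.
\begin{itemize}
\item[(i)] $\|b\|_{L^\infty(I;H^1)}+\|b\|_{L^2(J;L^\infty)}\lesssim\eps_2$ for all intervals $J\subset I$ with $|J|\leq1$.
\item[(ii)] If $b(t_0)\in\cH$, then $\|b(t)\|_\cH\lesssim[t]^{C\eps_2^2}(\|b(t_0)\|_\cH+\eps_2)$.
\item[(iii)] If $a$ is another such solution, with zero forcing, then
\[
\|a(t)-b(t)\|_{L^2}\lesssim[t]^{C\eps_2^2}\bigl(\|a(t_0)-b(t_0)\|_{L^2}+\|\mathcal R\|_{L^1(I;\cH)}\bigr).
\]
\end{itemize}
In particular, solutions of \eqref{ode} with data in $\cH$ that are small in $H^1$ exist on all of $[1,\infty)$.
\end{lemma}

\begin{proof}
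While $\|b\|_{H^1}$ is small, the quantity $\jb{Ab,b}+\frac\lambda{2t}\|b\|_{L^4}^4$ is comparable to $\|b\|_{H^1}^2$. Its derivative is $O(t^{-2}\|b\|_{H^1}^4+\|b\|_{H^1}\|\mathcal R\|_{H^1})$. This gives the $H^1$ bound. By \eqref{Str} and Duhamel's formula,
\[
\|b\|_{L^2(J;L^\infty)}\lesssim\eps_2+\eps_2\|b\|^2_{L^2(J;L^\infty)},
\]
and (i) follows by continuity in $J$. Consequently,
\[
\Bigl|\int_{t_0}^t\|b(t')\|_{L^\infty}^2\,\frac{dt'}{t'}\Bigr|\lesssim\eps_2^2(1+\log[t]).
\]
Parts (ii) and (iii) now follow from Gronwall's inequality, using $\||b|^2b\|_\cH\lesssim\|b\|_{L^\infty}^2\|b\|_\cH$ for (ii).
\end{proof}

\begin{proposition}[Approximate equation]\label{P:ode}
For each $y\in\R$, the function $b(t,y)=\F f(t,y)$ solves \eqref{odeR}, with $\|b(1,y)\|_\cH\lesssim\eps\jb{y}^{-2}$ and
\begin{equation}\label{Rtail}
\int_t^{T_*}\|\mathcal R(t',y)\|_\cH\,dt'\lesssim\eps\jb{y}^{-2}t^{-\frac\kappa3}.
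\end{equation}
Moreover,
\begin{equation}\label{vb}
\|\cV_t\partial_r^lf-(iy)^lb\|_{L^\infty\cH\cap L^2\cH}\lesssim\eps t^{-\frac\kappa3}\qtq{for}l=0,1,2.
\end{equation}
\end{proposition}

\begin{proof}
Propositions~\ref{P:weight} and~\ref{P:local} give $\|\partial_r^lf\|_s\lesssim\eps t^\delta$ for $l\leq2$. This implies the bound for $b(1)$ and, by \eqref{V}, the bound \eqref{vb}. By \eqref{FG},
\[
\mathcal R=\lambda\bigl(\F\cN-t^{-1}|b|^2b\bigr)+\F e^{-\frac{it}2\partial_x^2}g.
\]
It follows from \eqref{V}, \eqref{T1}, and \eqref{T2} that
\[
\bigl\|\F\cT_t[\phi_1,\phi_2,\phi_3]-t^{-1}\F\phi_1\overline{\F\phi_2}\F\phi_3\bigr\|_{L^\infty\cH}\lesssim t^{-1-\frac\kappa2}\|\phi_1\|_s\|\phi_2\|_s\|\phi_3\|_s.
\]
Multiplying the difference on the left by $iy$ amounts to applying $\partial_r$ to the three arguments in turn and summing. Therefore
\[
\jb{y}^2\|\mathcal R(t,y)\|_\cH\lesssim\eps^3t^{-1-\frac\kappa2+3\delta}+\|u(t)\|_{H^8(K)}.
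\]
Now \eqref{Rtail} follows from Cauchy--Schwarz and $\eta\lesssim\eps$.
\end{proof}

\begin{proposition}[Long-time bounds]\label{P:long}
For $\eps$ small, $u$ is global, and \eqref{B1}--\eqref{B4} hold for every $T_*$ with $C\eps$ in place of $\eps_1$. Moreover, \eqref{E:decay} holds.
\end{proposition}

\begin{proof}
Propositions~\ref{P:local} and~\ref{P:weight} improve \eqref{B2} and \eqref{B3}. Apply Lemma~\ref{L:ode} to $b(\cdot,y)$ with $t_0=1$ and $\eps_2=C\eps\jb{y}^{-2}$. For $|J|\leq1$ this gives
\begin{equation}\label{bb}
\|b(t,y)\|_{H^1}+\|b(\cdot,y)\|_{L^2(J;L^\infty)}+t^{-C\eps^2}\|b(t,y)\|_\cH\lesssim\eps\jb{y}^{-2}.
\end{equation}
Together with \eqref{vb}, this improves \eqref{B4}. It also shows that
\[
\sup_x\|U(t,x)\|_{H^1(Y)}\lesssim\eps t^{-\frac12},\qquad\sup_x\|\partial_x^lU(t,x)\|_\cH\lesssim\eps t^{-\frac12+C\eps^2}\quad(l\leq2).
\]
On $K$ we use Proposition~\ref{P:local} and $H^4(K)\subset W^{2,\infty}(K)$. Once $C\eps^2\leq\delta/m$, we obtain \eqref{B1} with $C\eps$ in place of $\eps_1$, as well as \eqref{E:decay} on $[0,T_*]$.

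Since $C\eps\ll\eps_1$, a continuity argument extends these bounds to the whole interval of existence. In particular $\|u\|_{L^\infty}$ stays bounded, so $u$ is global.
\end{proof}

\section{Asymptotic behavior}\label{S:asy}

All of the estimates above now hold with $T_*=\infty$. For $x\geq0$ we have $u=(it)^{-1/2}e^{ix^2/2t}v(t,x/t)$, and $\kappa/7>\gamma$. In view of \eqref{vb}, the next proposition completes the proof of Theorem~\ref{T}.

\begin{proposition}[Asymptotic behavior]\label{P:asy}
For each $y$, there is a solution $a(\cdot,y)\in C([1,\infty);D(A))$ of \eqref{ode} with
\[
\|b(t,y)-a(t,y)\|_{H^2(Y)}\lesssim\eps\jb{y}^{-2}t^{-\frac\kappa7}.
\]
It is the only solution for which this difference is $O(t^{-\gamma})$.
\end{proposition}

\begin{proof}
Fix $y$ and let $\eps_2=C\eps\jb{y}^{-2}$. Let $a_n$ be the solution of \eqref{ode} with $a_n(2^n)=b(2^n)$. By Lemma~\ref{L:ode}(iii) and \eqref{Rtail},
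\[
\|a_n-b\|_{L^2}\lesssim\eps_22^{-\frac{n\kappa}3}\qtq{on}[2^n,2^{n+1}].
\]
Applying (iii) again, now with $t_0=2^{n+1}$, we get
\[
\|a_{n+1}-a_n\|_{L^2}\lesssim\eps_22^{-\frac{n\kappa}3+Cn\eps^2}\qtq{on}[1,2^{n+1}].
\]
By (ii) and \eqref{bb}, the $\cH$ norms of $a_n$, $a_{n+1}$, and $b$ on $[1,2^{n+1}]$ are $O(\eps_22^{Cn\eps^2})$. Interpolation shows that both differences above are $O(\eps_22^{-n\kappa/7})$ in $D(A)$. Hence $a_n$ converges in $D(A)$, locally uniformly in $t$ and uniformly in $y$. The limit $a$ is continuous in $y$, solves \eqref{ode}, and satisfies the stated bound.

If $\tilde a$ is another solution with $\|\tilde a-b\|_{H^2}=O(t^{-\gamma})$, then $\|\tilde a(t_0)\|_{H^1}\lesssim\eps$ for large $t_0$. By (iii), $\|a(t)-\tilde a(t)\|_{L^2}=O(t_0^{C\eps^2-\gamma})$ for fixed $t$. Letting $t_0\to\infty$ gives $a=\tilde a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
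The $L^\infty$ bound follows from \eqref{E:decay} and $H^1(Y)\subset L^\infty(Y)$. It remains to find the asymptotics of $a(t,y)$ for fixed $y$. Let $\eps_2=C\eps\jb{y}^{-2}$, so that $\|a\|_{H^1}\lesssim\eps_2$.

Suppose first that $Y$ is a circle of length $\ell$, and write $a=\sum_{p\in\mathbb Z}c_p(t)e^{-i\mu_pt}e_p$. Then $\sum_p|c_p|\lesssim\eps_2$ and
\[
i\dot c_p=\frac\lambda{\ell t}\sum_{p_1-p_2+p_3=p}e^{i\Omega t}c_{p_1}\bar c_{p_2}c_{p_3},\qquad\Omega=\bigl(\tfrac{2\pi}\ell\bigr)^2(p_1-p_2)(p_3-p_2).
\]
We remove the terms with $\Omega\neq0$ by setting
\[
\tilde c_p=c_p+\frac\lambda{\ell t}\sum_{\substack{p_1-p_2+p_3=p\\\Omega\neq0}}\frac{e^{i\Omega t}}\Omega c_{p_1}\bar c_{p_2}c_{p_3}.
\]
With all errors measured in the norm $\sum_p|\cdot|$, we have $\tilde c=c+O(\eps_2^3t^{-1})$ and
\[
i\partial_t\tilde c_p=\lambda t^{-1}\Phi_p(\tilde c)\,\tilde c_p+O(\eps_2^3t^{-2}),\qquad\Phi_p(\tilde c)=\ell^{-1}\Bigl(2\sum_q|\tilde c_q|^2-|\tilde c_p|^2\Bigr).
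\]
The main term is the resonant system of \cite{HPTV}. As $\Phi_p$ is real, the sequence $\tilde c_p\exp(i\lambda\int_1^t\Phi_p(\tilde c)\,dt'/t')$ converges with error $O(\eps_2t^{-1})$. Hence $\Phi_p(\tilde c(t))$ converges with error $O(t^{-1})$, uniformly in $p$. Its integral against $dt/t$ thus equals the limit times $\log t$, plus a constant, plus $O(t^{-1})$. Absorbing the constant into the limit of the sequence gives
\[
c_p(t)=W_pe^{-i\lambda\Phi_p(W)\log t}+O(\eps_2t^{-1}),\qquad\sum_p|W_p|\lesssim\eps_2.
\]
Since $\|e_pe_q\|_{L^2}^2=\ell^{-1}$, this and \eqref{E:asy} give the stated formula.

If $Y$ is a point, the same argument applies with a single mode. If $Y=[0,\ell]$, we apply it to the odd extension of $a$ to the circle of length $2\ell$. In terms of the sine coefficients, the phase becomes $\Phi_p=\frac2\ell\sum_q|W_q|^2-\frac1{2\ell}|W_p|^2$. This agrees with the statement, because $\|e_pe_q\|_{L^2}^2=\frac1\ell$ for $p\neq q$ and $\|e_p\|_{L^4}^4=\frac3{2\ell}$.
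\end{proof}

\end{document}
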